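\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbf M}
\newcommand{\m}{\mathbf m}
\newcommand{\N}{\mathbf N}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbf Z}
\newcommand{\W}{\mathbf W}
\newcommand{\rr}{\mathbf r}
\newcommand{\bt}{\mathbf t}
\newcommand{\e}{\mathbf e}
\newcommand{\Oh}{\widehat\Omega}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ep}{\varepsilon}

\title{Convergence, Entropy and Global Solutions of the Hyperbolic Quadrature Method of Moments}
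\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hyperbolic quadrature method of moments (HyQMOM) replaces the one-dimensional (1-D) kinetic equation by $2n+1$ strictly hyperbolic conservation laws. Hyperbolicity alone provides smooth solutions only for a short time that depends on $n$. Here, the periodic Cauchy problem is studied at arbitrary order, for large data and without viscosity. For a dense class of kinetic data, the lifespan of the classical HyQMOM solution tends to infinity with $n$, and its moments converge exponentially fast to those of the kinetic solution. All entropies of the moment system are determined for $n\ge2$. There is essentially one convex entropy, and it is not strictly convex. For every $n\ge2$, global realizable entropy solutions are constructed for all smooth data, all piecewise constant data and generic bounded data in the interior of moment space. There are infinitely many such solutions unless the datum is a superposition of contact waves. In particular, weak--strong uniqueness fails.
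\end{abstract}

\section{Introduction}

A moment closure replaces a kinetic equation by finitely many conservation laws. The resulting system should be hyperbolic on the whole set of realizable moments, and this has been hard to achieve. Grad's closure \cite{Grad} loses hyperbolicity away from equilibrium. Entropy maximization \cite{Levermore} is undefined on part of moment space \cite{Junk}, and the regularization in \cite{CFL} is not conservative. For the 1-D kinetic equation, Fox and Laurent \cite{FL} found a closure, HyQMOM, with none of these defects. They verified its hyperbolicity for moments up to order $2n\le18$. Strict hyperbolicity for all $n$ was proved by Zhang, Chen, Huang and Yong \cite{ZCHY}, together with a structural stability condition for BGK relaxation; see also \cite{YOT}.

These results concern the Jacobian of the flux. They do not say whether the moment system can be solved on a given time interval, or whether its solutions approach the kinetic solution as $n$ grows. Convergence was observed numerically in \cite{FL}. Convergence theorems such as \cite{SZ,SGT} concern linear moment systems, for which existence is not an issue. HyQMOM is nonlinear and forms shocks that the kinetic equation does not have. Past these shocks, the general theory of conservation laws requires data of small total variation \cite{BB,Bressan}.

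In the present work, we prove three results on the HyQMOM system for free transport with periodic data.

The first is convergence of the classical solutions (Theorem~\ref{th:conv}). Consider an initial distribution that is a positive analytic function times the semicircle weight of a velocity interval. No smallness is assumed. For every $T$, the HyQMOM solution remains smooth on $[0,T]$ once $n$ is large, and each moment converges uniformly at the rate $e^{-cn}$. Thus, for these data, the spurious shocks disappear from every finite time interval.

The second is the list of all entropies (Theorem~\ref{th:entropy}). If $h$ is the squared norm of the $n$th monic orthogonal polynomial, then $h^{1/(2n+1)}$ is a concave entropy. There is exactly one further entropy for $n=2$, and none for $n\ge3$. Consequently, for $n\ge2$, HyQMOM has neither a strictly convex entropy on moment space nor an $H$-theorem for BGK relaxation.

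The third is global existence at every fixed order $n\ge2$ (Theorem~\ref{th:global}). The solutions are strictly realizable almost everywhere and satisfy the inequality for every convex entropy. The data can be arbitrarily large and discontinuous. We also determine for which of these data the entropy solution is unique. For all other smooth data, entropy solutions branch off the classical one while it is still smooth.

The last result is obtained by convex integration \cite{MS,DLS}, with unbounded concentrations in the spirit of staircase laminates \cite{Faraco}. In one space dimension, convex integration has produced non-unique continuous solutions of certain $2\times2$ systems without an entropy condition \cite{CVY}, and entropy solutions of a particular system \cite{Krupa}. For the incompressible Euler equations, it has recently given admissible solutions for all data \cite{Adm}. The mechanism used here is specific to quadrature: one abscissa of very small weight is enough to control the HyQMOM flux.

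The closure is recalled in section~\ref{s:mom}, and its entropies are found in section~\ref{s:ent}. Convergence is proved in section~\ref{s:conv}, and global solutions are constructed in section~\ref{s:global}. These two sections are independent of each other. In section~\ref{s:ex}, the results are applied to the Riemann problem of \cite{FL}. Their limitations are discussed in section~\ref{s:con}.

\section{Kinetic equation and its moment system}\label{s:mom}

We consider $\partial_tf+u\,\partial_xf=0$ for $x\in\T=\R/\mathbb Z$ and $u\in\R$. The moments $M_j=\int u^jf\dd u$ satisfy
\begin{equation}\label{eq:chain}
\partial_tM_j+\partial_xM_{j+1}=0,\qquad 0\le j\le 2n .
\end{equation}

\subsection{Moments and orthogonal polynomials}

Let $\Omega$ be the open convex cone of strictly realizable vectors $\M=(M_0,\dots,M_{2n})$, i.e., those with a positive definite Hankel matrix. Vectors $\m=(\M,M_{2n+1})$ that include the flux belong to $\Oh=\Omega\times\R$. Adding the moments of a non-negative measure to an element of $\Oh$ gives an element of $\Oh$.

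We use the following standard facts \cite{Gautschi}. The functional $\langle X^j\rangle=M_j$ has monic orthogonal polynomials $Q_k$, with $Q_{k+1}=(X-a_k)Q_k-b_kQ_{k-1}$. Set
\[
h_k=\langle Q_k^2\rangle,\qquad \sigma_k=a_0+\dots+a_{k-1}.
\]
Then $b_k=h_k/h_{k-1}$, and $\sigma_k$ is the sum of the roots of $Q_k$. The numbers $(h_0,a_0,b_1,\dots,b_n,a_n)$ are global coordinates on $\Oh$, and the first $p+1$ of them depend only on $M_0,\dots,M_p$. Each $\m\in\Oh$ is the moment vector of its Gauss quadrature, whose $n+1$ abscissas are the eigenvalues of the Jacobi matrix.

Write $h=h_n$ and $\theta=1/(2n+1)$. Since $h$ is the minimum of $\langle P^2\rangle$ over monic polynomials $P$ of degree $n$, both $h$ and $h^\theta$ are concave on $\Omega$.

\subsection{HyQMOM closure}

The closure of \cite{FL} defines $M_{2n+1}$ by
\begin{equation}\label{eq:closure}
a_n=\alpha:=\sigma_n/n .
\end{equation}
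We need it in quadrature form. Let $\e_{2n}$ be the unit vector of the component $M_{2n}$, and set
\[
\rr(u)=(1,u,\dots,u^{2n+1}),\qquad \bt(h,\alpha)=\bigl(0,\dots,0,h,(2n+1)h\alpha\bigr).
\]

\begin{lemma}\label{lem:quad}
A vector $\m$ belongs to $\Oh$ and satisfies \eqref{eq:closure} if and only if
\begin{equation}\label{eq:quad}
\m=\sum_{i=1}^nw_i\rr(u_i)+\bt(h,\alpha),\qquad \alpha=\frac1n\sum_{i=1}^nu_i,
\end{equation}
with $w_i>0$, $h>0$ and distinct $u_i$. In this case the $u_i$ are the roots of $Q_n$, and $h=h_n$.
\end{lemma}

\begin{proof}
The $n$-point Gauss quadrature of $\M\in\Omega$ is exact up to order $2n-1$, and its error at order $2n$ is $h_n$. Conversely, the components up to order $2n$ of \eqref{eq:quad} form a vector of $\Omega$ with $Q_n=\prod_i(X-u_i)$ and $h_n=h$. Write $M_{2n+1}=\sum_i w_iu_i^{2n+1}+F$. Since $XQ_n^2=X^{2n+1}-2n\alpha X^{2n}+\cdots$ vanishes at the $u_i$, we have $a_nh=\langle XQ_n^2\rangle=F-2n\alpha h$. Thus $a_n=\alpha$ if and only if $F=(2n+1)h\alpha$.
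\end{proof}

With $u_1<\dots<u_n$, the variables $(w,u,h)$ are global coordinates on $\Omega$. Set $\partial_i=\partial/\partial u_i$ and
\begin{equation}\label{eq:q}
q_i=\prod_{j\ne i}(u_i-u_j)^{-2},\qquad\text{so that}\qquad \partial_jq_i=\frac{2q_i}{u_i-u_j}\quad(j\ne i).
\end{equation}

\begin{lemma}\label{lem:prim}
For smooth solutions, \eqref{eq:chain}--\eqref{eq:closure} is equivalent to
\begin{equation}\label{eq:prim}
\begin{gathered}
\partial_tw_i+\partial_x(w_iu_i)+(\partial_iq_i)\,\partial_xh=0,\qquad
\partial_tu_i+u_i\partial_xu_i+\frac{q_i}{w_i}\,\partial_xh=0,\\
\partial_th+\alpha\,\partial_xh+(2n+1)h\,\partial_x\alpha=0 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
If $\deg P\le2n-1$, the coefficient of $X^{2n-1}$ in $P$ is the sum of the residues of $P/Q_n^2$, which is $\sum_i\partial_i(q_iP(u_i))$. Insert \eqref{eq:quad} into $\partial_t\langle P\rangle+\partial_x\langle XP\rangle=0$. The values $P(u_i)$ and $P'(u_i)$ are arbitrary, and their coefficients give the first two equations. The third follows by taking for $P$ the polynomial $Q_n^2$ at the point under consideration.
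\end{proof}

\subsection{Weak solutions}

A \emph{weak solution} with datum $\M^0$ is a measurable map $\M:(0,\infty)\times\T\to\Omega$ with two properties. First, $M_0,\dots,M_{2n}$ and the closure $M_{2n+1}(\M)$ belong to $L^1((0,T)\times\T)$ for all $T$. Second, \eqref{eq:chain} holds in the sense of distributions, with initial value $\M^0$.

\section{Entropies of the moment system}\label{s:ent}

An entropy is a smooth function $E$ on $\Omega$ that has a flux $G$ such that $\partial_tE+\partial_xG=0$ for all smooth solutions.

\begin{theorem}[Entropies of HyQMOM]\label{th:entropy}
Let $n\ge2$. The function $h^\theta$ is an entropy with flux $\alpha h^\theta$. For $n=2$, another entropy pair is
\[
E_2=h^{4/5}\sum_i\frac{q_i}{w_i}+\frac{(u_1-u_2)^2}{5h^{1/5}},\qquad
G_2=h^{4/5}\sum_i\frac{u_iq_i}{w_i}+\frac{\alpha(u_1-u_2)^2}{5h^{1/5}} .
\]
Every entropy is a linear combination of these and an affine function of $\M$. Up to affine functions, the entropies that are convex on $\Omega$ are the functions $-ch^\theta$ with $c\ge0$.
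\end{theorem}

\begin{proof}
Let $\kappa=(2n+1)/n$ and $e_i=\partial_{w_i}E$. By \eqref{eq:prim}, $(E,G)$ is an entropy pair if and only if
\begin{equation}\label{eq:pair}
\partial_{w_i}G=u_ie_i,\quad
\partial_iG=w_ie_i+u_i\partial_iE+\kappa hE_h,\quad
G_h=\alpha E_h+\sum_j\Bigl(\frac{q_j}{w_j}\partial_jE+e_j\partial_jq_j\Bigr).
\end{equation}
The two stated pairs satisfy \eqref{eq:pair} by substitution. For the second, one uses \eqref{eq:q} and $u_1-\alpha=-(u_2-\alpha)$.

Conversely, we compare the mixed derivatives of $G$. Those in $(w_i,w_j)$ show that $e_i$ is independent of $w_j$ for $j\neq i$. Those in $(w_i,u_i)$, $(w_i,u_j)$ and $(w_i,h)$ give, for $j\ne i$,
\begin{gather}
(u_i-u_j)\partial_je_i=\kappa h\,\partial_he_i=-w_i\partial_{w_i}e_i,\label{eq:c1}\\
(u_i-\alpha)\partial_he_i=q_i\Bigl(\frac{\partial_ie_i}{w_i}-\frac{\partial_iE}{w_i^2}\Bigr)
+\sum_{k\ne i}\frac{q_k}{w_k}\partial_ke_i+(\partial_{w_i}e_i)\,\partial_iq_i.\label{eq:c2}
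\end{gather}
Differentiating \eqref{eq:c2} in $w_j$ and using \eqref{eq:c1} yields
\[
w_i^3(\partial_{w_i}e_i)/q_i=w_j^3(\partial_{w_j}e_j)/q_j .
\]
The common value is independent of $w$; call it $2H$. Then $e_i=-Hq_i/w_i^2+d_i(u,h)$. Inserting this into \eqref{eq:c1} shows that $H=c\,h^{1-\theta}$ with $c$ constant, and that $d_i$ depends only on $u_i$. Hence
\[
E=H\sum_j\frac{q_j}{w_j}+\sum_jw_jd_j(u_j)+E^0(u,h).
\]
By \eqref{eq:q}, equation \eqref{eq:c2} now reduces to $\partial_iE^0=(u_i-\alpha)H'$. Therefore $E^0=H'V+\phi(h)$, where $V=\frac12\sum_j(u_j-\alpha)^2$.

The equality of the mixed derivatives in $(u_i,h)$ is a polynomial identity in the $1/w_j$. Its constant term is
\begin{equation}\label{eq:c3}
\Bigl[(u_i-\alpha)^2-\frac{2V}n\Bigr]H''+\kappa(h\phi')'-\frac{\phi'}n=\partial_i\Delta,
\qquad \Delta:=\sum_j\partial_j(q_jd_j).
\end{equation}
For $n\ge3$ the bracket is not constant. Differentiating in $u$ and in $h$ then gives $H'''=0$, so $c=0$. For $n=2$ we subtract $cE_2$ from $E$. In both cases we may assume $H=0$.

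The left side of \eqref{eq:c3} now depends only on $h$ and the right side only on $u$. Thus $\Delta$ is an affine function of $\sigma_n$. The entropies $M_{2n}$ and $M_{2n-1}$ correspond to $\Delta=2\sigma_n$ and $\Delta=1$. After subtracting multiples of them, $\Delta=0$, and \eqref{eq:c3} gives $\phi=c'h^\theta+\text{const}$.

It remains to solve $\Delta=0$. Fix $j$ and the $u_k$ with $k\ne j$. Write $q_kd_k=g_k/(u_j-u_k)^2$, where $g_k$ is independent of $u_j$. Integrating $\Delta=0$ in $u_j$ gives
\[
q_jd_j=\text{const}+\sum_{k\ne j}\Bigl(\frac{\partial_kg_k}{u_j-u_k}+\frac{g_k}{(u_j-u_k)^2}\Bigr).
\]
Thus $d_j$ is a polynomial of degree at most $2n-2$, and its value at $u_k$ is $d_k(u_k)$. All the $d_j$ are therefore the same polynomial, and $\sum_j w_jd_j(u_j)$ is linear in $\M$.

Finally, varying one $w_i$, or varying $h$, moves $\M$ along a straight line. For $n=2$, convexity of $cE_2+c'h^{1/5}$ in $w_i$ requires $c\ge0$, while convexity in $h$ for large $h$ requires $c\le0$. Thus $E_2$ cannot occur in a convex entropy. The last assertion follows because $h^\theta$ is concave and not affine.
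\end{proof}

\begin{corollary}
For $n\ge2$, no entropy is strictly convex on $\Omega$. No convex entropy other than an affine one is non-increasing under BGK relaxation.
\end{corollary}

\begin{proof}
The function $h^\theta$ is constant along the lines where only $w_i$ varies. Suppose that $E=-ch^\theta+\text{affine}$ is non-increasing under relaxation. Then each Maxwellian minimizes $E$ for given $M_0,M_1,M_2$. Hence $\partial E/\partial M_{2n}=-c\theta h^{\theta-1}+\text{const}$ vanishes at all Maxwellians, which forces $c=0$.
\end{proof}

By Theorem~\ref{th:entropy}, the following definition imposes all convex entropy inequalities.

\begin{definition}\label{def:ent}
An \emph{entropy solution} is a weak solution such that $\alpha h^\theta\in L^1((0,T)\times\T)$ for all $T$, and $\partial_th^\theta+\partial_x(\alpha h^\theta)\ge0$ in the sense of distributions, with initial value $h(\M^0)^\theta$.
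\end{definition}

\section{Convergence with increasing $n$}\label{s:conv}

In this section, the datum consists of the moments of a distribution $f_0\ge0$. We denote by $M_j^{\rm kin}$ the moments of the kinetic solution $f_0(x-ut,u)$.

\subsection{Weak convergence}

We begin with an elementary estimate that holds for any realizable closure. Let $\mu_{2n}=\iint u^{2n}f_0\dd u\dd x$.

\begin{proposition}\label{prop:weak}
The Fourier coefficients of every weak solution satisfy, for $j<2n$ and $k\in2\pi\mathbb Z$,
\[
\bigl|\widehat M_j(t,k)-\widehat M^{\rm kin}_j(t,k)\bigr|\le2\mu_{2n}\frac{|kt|^{2n-j}}{(2n-j)!}.
\]
If $\mu_{2n}\le(Cn)^n$, then $M_j\to M_j^{\rm kin}$ in the sense of distributions as $n\to\infty$.
\end{proposition}

\begin{proof}
For $l\le2n-j$ we have $\partial_t^l\widehat M_j=(-ik)^l\widehat M_{j+l}$. Moreover, $|\widehat M_{2n}|\le\mu_{2n}$, because $M_{2n}\ge0$ and its integral is conserved. The same is true for the kinetic solution. Taylor's formula at $t=0$ gives the estimate. Since each $M_j$ is bounded in $L^1(\T)$ uniformly in $n$ and $t$, convergence follows.
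\end{proof}

This estimate gives neither existence nor strong convergence. For these, the form of the closure is essential.

\subsection{Preliminary results}

Let $\ell_k=\log h_k$ and $\beta_k=\log b_k$. We use the coordinates
\[
z_0=\ell_0,\qquad z_{2k+1}=a_k,\qquad z_{2k}=\beta_k\quad(k\ge1),
\]
so that $\ell_k=z_0+z_2+\dots+z_{2k}$. Every real vector $(z_0,\dots,z_{2n})$ corresponds to a point of $\Omega$.

\begin{lemma}\label{lem:z}
For smooth solutions in $\Oh$, \eqref{eq:chain} is equivalent to a system $\partial_tz_p=\cN_p(z)$, $0\le p\le2n$, in which $\cN_p$ involves only $z_0,\dots,z_{p+1}$. For $p\ge2$,
\begin{equation}\label{eq:N}
\cN_p(z)=-\partial_x(z_{p-1}+z_{p+1})+\sum A(z_{p-1},z_p,z_{p+1})\,\partial_xB(z).
\end{equation}
The sum has at most four terms. Each $A$ belongs to a fixed finite set of entire functions that vanish at $0$. Each $B$ is one of $z_{p-1},z_p,z_{p+1}$, or a sum $\ell_k$ with $2k\le p$.
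\end{lemma}

\begin{proof}
Let a dot denote $\partial_t$ or $\partial_x$, and let $L(P)$ be the derivative of $\langle P\rangle$ with the coefficients of $P$ held fixed. Differentiating the orthogonality relations gives
\[
L(Q_k^2)=\dot h_k,\qquad L(Q_kQ_{k-1})=h_{k-1}\dot\sigma_k .
\]
By the recurrence relation, $L(XQ_k^2)=a_k\dot h_k+h_k(\dot\sigma_k+\dot\sigma_{k+1})$. Write $Q_k=X^k-\sigma_kX^{k-1}+\tau_kX^{k-2}+\cdots$. Since $\langle X^kQ_{k-1}\rangle=\sigma_kh_{k-1}$,
\[
L(XQ_kQ_{k-1})=\dot h_k-\langle XQ_{k-1}\dot Q_k\rangle=\dot h_k+\tfrac12h_{k-1}\dot s_k,
\]
where $s_k=\sigma_k^2-2\tau_k=\sum_{j<k}a_j^2+2\sum_{1\le j<k}b_j$. The polynomials $Q_k^2$ and $Q_kQ_{k-1}$ form a basis in degrees at most $2n$. Thus \eqref{eq:chain} is equivalent to
\begin{align*}
\partial_t\ell_k+a_k\partial_x\ell_k+\partial_x(\sigma_k+\sigma_{k+1})&=0\qquad(0\le k\le n),\\
\partial_t\sigma_k+\tfrac12\partial_xs_k+b_k\partial_x\ell_k&=0\qquad(1\le k\le n).
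\end{align*}
Taking differences, we find for $k\ge1$
\begin{align*}
\partial_t\beta_k&=-\partial_x(a_{k-1}+a_k)-a_k\partial_x\beta_k-(a_k-a_{k-1})\partial_x\ell_{k-1},\\
\partial_ta_k&=-b_k\partial_x\beta_k-b_{k+1}\partial_x\beta_{k+1}-a_k\partial_xa_k-(b_{k+1}-b_k)\partial_x\ell_k .
\end{align*}
With $b_k=e^{\beta_k}$, this is \eqref{eq:N}.
\end{proof}

Let $\dd\omega=(2\pi)^{-1}\sqrt{4-u^2}\dd u$ on $[-2,2]$. Its orthonormal polynomials are the monic Chebyshev polynomials $U_p$ of the second kind. They satisfy $XU_p=U_{p-1}+U_{p+1}$, $|U_p|\le p+1$ and $|U_p'|\le(p+1)^3$ on $[-2,2]$. We write $z[g]$ for the coordinates associated with the weight $g\dd\omega$.

\begin{lemma}\label{lem:weight}
Fix $0<c_0<C_0$, and consider complex functions $g$ on $[-2,2]$ with $\operatorname{Re}g\ge c_0$ and $|g|\le C_0$. The following holds with constants that depend only on $c_0$ and $C_0$.
\begin{enumerate}
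\item[(i)] The $Q_k$ are bounded in $L^2(\omega)$. The quantities $\ell_k$, $\sigma_k$ and $z_p$ are bounded, holomorphic and Lipschitz functions of $g\in L^\infty$.
\item[(ii)] If $P$ is a polynomial of degree at most $p-3$, then $|z_p[g]|\le C\|1/g-P\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\int P\overline{R}\,g\dd\omega$ is bounded and coercive on $L^2(\omega)$. Hence $Q_k$ exists, is bounded in $L^2(\omega)$ and depends holomorphically on $g$. Since $\overline{Q_k}-Q_k$ has degree less than $k$, we have $h_k=\int|Q_k|^2g\dd\omega$. Thus $c_0\le\operatorname{Re}h_k\le|h_k|\le C$. Also, $-\sigma_k$ is the coefficient of $U_{k-1}$ in $Q_k$, so it is bounded. The same bounds hold with $c_0/2$ and $2C_0$, and Cauchy's estimate completes the proof of (i).

If $P>0$ on $[-2,2]$ and $\deg P\le p-3$, then $z_p[1/P]=0$ by the Bernstein--Szeg\H o formula \cite[Theorem 2.6]{Szego}. By analytic continuation in the coefficients of $P$, this remains true when $\operatorname{Re}P>0$ on $[-2,2]$. If $\|1/g-P\|_\infty$ is small, (ii) follows from the Lipschitz bound. Otherwise it follows from boundedness.
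\end{proof}

We also need a variant of the abstract Cauchy--Kovalevskaya theorem \cite{Nishida}, in which a constant symmetric principal part causes no loss of analyticity. Vectors carry the Euclidean norm.

\begin{lemma}\label{lem:CK}
For each $r>0$ there is a constant $C_r$, independent of the dimension, with the following property. Let $\mathcal H$ be a constant real symmetric matrix. Let $\mathcal A(t,x,W)$ and $\mathcal B(t,x,W)$ be continuous for $t\in[0,T]$, periodic in $x$, holomorphic for $|\operatorname{Im}x|<2r$ and $|W|<R$, and real for real arguments. Assume that
\[
|\mathcal A|\le a,\quad |\mathcal B|\le LR,\quad |\mathcal B(t,x,0)|\le K,\qquad
C_raT\le r/2,\quad C_rKTe^{C_rLT}<R/6 .
\]
Then the problem $\partial_tW+\mathcal H\partial_xW=\mathcal A\,\partial_xW+\mathcal B$, $W(0)=0$, has a real classical solution on $[0,T]$. It is holomorphic and satisfies $|W|<R$ for $|\operatorname{Im}x|<r/2$.
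\end{lemma}

\begin{proof}
Let $\|W\|_s=\sum_ke^{s|k|}|\widehat W(k)|$. Suppose that $\Phi(x,W)$ is holomorphic and bounded by $\Phi_0$ on the given domain. Expand it in a Fourier series in $x$ and a Taylor series in $W$. The $j$-linear coefficient of $e^{ikx}$ has norm at most $\Phi_0e^{-2r|k|}(e/R)^j$. Hence, for $0\le s\le r$ and $\|W\|_s\le R/6$,
\[
\|\Phi(\cdot,W)\|_s\le C_r\Phi_0,\qquad\|\Phi(\cdot,W)-\Phi(\cdot,0)\|_s\le C_r\Phi_0\|W\|_s/R .
\]
Project the system onto finitely many Fourier modes, and let $s(t)=r-C_rat$. The term $\mathcal H\partial_xW$ does not change $|\widehat W(k)|$. The term $\mathcal A\partial_xW$ has norm at most $C_ra\|\partial_xW\|_s$, which is offset by the decrease of $s$. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\|W\|_{s(t)}\le C_r\bigl(K+L\|W\|_{s(t)}\bigr),
\]
and $\|W\|_{r/2}<R/6$ on $[0,T]$. This bound is uniform in the number of modes. A subsequence converges to a solution by the Arzel\`a--Ascoli theorem.
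\end{proof}

\subsection{Convergence of classical solutions}

\begin{theorem}[Convergence of HyQMOM]\label{th:conv}
Let $g_0$ be positive and real-analytic on $\T\times[-2,2]$, and let $f_0\dd u=g_0\dd\omega$. For every $T>0$ there exist $n_0$ and $c>0$ such that, for all $n\ge n_0$, the HyQMOM system has a strictly realizable classical solution on $[0,T]\times\T$. For each fixed $j$ and $l$, it satisfies
\[
\sup_{[0,T]\times\T}\bigl|\partial_x^l(M_j-M_j^{\rm kin})\bigr|=O(e^{-cn})\qquad(n\to\infty).
\]
\end{theorem}

The idea is that the kinetic solution violates \eqref{eq:closure} only by $O(1/n)$. This error enters at the top index $p=2n$, where \eqref{eq:N} is nearly linear and symmetric. At low indices \eqref{eq:N} is far from linear, but there we can use the moments themselves, for which the equations are linear. The proof couples the two descriptions.

\begin{proof}
\emph{Step 1: the kinetic solution.} Let $g(t,x,u)=g_0(x-ut,u)$. For some $r>0$ and all $t\in[0,T]$, this function is holomorphic for $|\operatorname{Im}x|<3r$ and $u$ in a fixed complex neighborhood of $[-2,2]$. We may assume that it is bounded there, with real part bounded below by a positive constant. By Bernstein's approximation theorem, $1/g$ is within $Ce^{-c_1d}$ of a polynomial of degree $d$ on $[-2,2]$. Lemma~\ref{lem:weight} gives
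\begin{equation}\label{eq:decay}
|z_p[g]|\le Ce^{-c_1p},\qquad |\ell_k[g]|+|\sigma_k[g]|\le C .
\end{equation}
The same bounds hold for the $x$-derivatives when $|\operatorname{Im}x|<2r$.

\emph{Step 2: the ansatz.} Let $\nu=2k+1$ be the odd number in $\{n-1,n\}$. The unknowns are $y=(y_0,\dots,y_{2n})$ and $v=(v_{\nu+1},\dots,v_{2n})$. Set
\[
g_y=g+\sum_{p=0}^{2n}y_pU_p,\qquad \zeta=z[g_y],\qquad z=\zeta+v .
\]
Here $v$ is extended by $v_p=0$ for $p\le\nu$, and by
\begin{equation}\label{eq:vtop}
v_{2n+1}=\frac1n\sum_{i=0}^{n-1}(\zeta_{2i+1}+v_{2i+1})-\zeta_{2n+1}.
\end{equation}
With this choice, $z$ satisfies the closure \eqref{eq:closure}. Using the orthogonal polynomials of $g_y\dd\omega$, define
\[
S_p=\frac1{h_k}\iint\frac{U_p(u)-U_p(u')}{u-u'}\,Q_k(u)Q_k(u')\,g_y(u)g_y(u')\dd\omega(u)\dd\omega(u').
\]
By Lemma~\ref{lem:weight}, $|S_p|\le Cn^3$ when $g_y$ is close to $g$. For a positive weight with symmetric Jacobi matrix $\mathbf J$, we have $\langle P\rangle=h_0P(\mathbf J)_{00}$ and $(\mathbf J^i)_{k0}=\langle X^iQ_k\rangle/\sqrt{h_0h_k}$. Differentiating $P(\mathbf J)$ with respect to the entry $a_k$ shows that $S_p=\partial\langle U_p\rangle/\partial z_\nu$.

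Let $D_p=\cN_p(\zeta+v)-\cN_p(\zeta)$. We solve, with zero initial data and $y_{-1}=y_{2n+1}=0$,
\begin{equation}\label{eq:yv}
\begin{aligned}
\partial_ty_p+\partial_x(y_{p-1}+y_{p+1})&=D_\nu S_p&&(0\le p\le2n),\\
\partial_tv_p&=D_p&&(\nu<p\le2n).
\end{aligned}
\end{equation}
The first line says that the moments of $g_y\dd\omega$ satisfy \eqref{eq:chain} with a source that acts only on the coordinate $z_\nu$. That is, $\partial_t\zeta_p=\cN_p(\zeta)+D_\nu\delta_{p\nu}$ for $p\le2n$. Since $D_p=0$ for $p<\nu$, it follows that $\partial_tz_p=\cN_p(z)$ for all $p\le2n$. Thus a solution of \eqref{eq:yv} yields a strictly realizable HyQMOM solution with the required datum.

\emph{Step 3: estimates.} Let $0<\ep<\min(c_1,1)$, and set
\[
W=\Bigl(e^{\ep n/2}y,\ (V_p)_{\nu<p\le2n}\Bigr),\qquad V_p=e^{\ep(2n-p)}v_p,\qquad R=n^{-1/2}.
\]
We put \eqref{eq:yv} in the form of Lemma~\ref{lem:CK} on the set $|W|<R$. Constants may depend on $g_0$, $T$ and $\ep$, but not on $n$. Call a quantity \emph{negligible} if it is $O(n^Ce^{-\ep n/2})$.

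The norm $\|g_y-g\|_\infty$ is negligible. By Lemma~\ref{lem:weight} and Cauchy's estimate, so are the resulting changes of all $\ell_i$ and $\sigma_i$, together with their partial derivatives in $x$ and $W$. By \eqref{eq:decay}, $\zeta_p$ and its partial derivatives are negligible for $p\ge\nu-1$. Hence \eqref{eq:vtop} gives $v_{2n+1}=O(1/n)$. Its partial derivative in $x$ is $O(1/n)$, and its gradient in $W$ is $O(n^{-1/2})$.

Since each $B$ in \eqref{eq:N} is linear,
\begin{equation}\label{eq:D}
D_p=-\partial_x(v_{p-1}+v_{p+1})+\sum\bigl[A(\zeta+v)-A(\zeta)\bigr]\partial_xB(\zeta)+\sum A(\zeta+v)\,\partial_xB(v).
\end{equation}
For $p=\nu$, every term contains $v_{\nu+1}$ or $\partial_xv_{\nu+1}$ as a factor, and $|v_{\nu+1}|\le e^{-\ep(n-1)}|V_{\nu+1}|$. The right side of the equation for $e^{\ep n/2}y$ therefore has negligible coefficients. Its left side has a constant symmetric matrix.

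For $p>\nu$, multiply \eqref{eq:D} by $e^{\ep(2n-p)}$ and consider its three parts.
\begin{itemize}
\item The first part becomes $-\partial_x(e^{-\ep}V_{p-1}+e^{\ep}V_{p+1})$. Its matrix is a constant symmetric matrix plus a matrix of norm at most $3\ep$. The term $v_{2n+1}$ adds $O(n^{-1/2})$ to $\mathcal A$ and $O(1/n)$ to $\mathcal B$.
\item In the second part, the bracket is $O(|v_{p-1}|+|v_p|+|v_{p+1}|)$, so its weighted norm is $O(|W|+1/n)$. The factor $\partial_xB(\zeta)$ is a bounded term plus a negligible multiple of $\partial_xW$. This part adds $O(|W|+1/n)$ to $\mathcal B$ and a negligible term to $\mathcal A$.
\item In the third part, $A(\zeta+v)=O(R)$, because $A(0)=0$ and $\zeta_{p-1},\zeta_p,\zeta_{p+1}$ are negligible. Partial sums are bounded operators in the weighted norm, since
\[
e^{\ep(2n-p)}\sum_{i\le p}|v_i|=\sum_{i\le p}e^{-\ep(p-i)}|V_i| .
\]
This part adds $O(R)$ to $\mathcal A$ and at most $O(1/n)$ to $\mathcal B$.
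\end{itemize}
Altogether, $|\mathcal A|\le3\ep+o(1)$, $|\mathcal B|\le LR$ and $|\mathcal B(t,x,0)|\le L/n$, with $L$ independent of $n$.

\emph{Step 4: conclusion.} Fix $\ep$ with $4C_r\ep T\le r/2$. Since $1/n=o(R)$, Lemma~\ref{lem:CK} applies for all large $n$. We have $v_p=0$ for $p\le\nu$, so the HyQMOM moments up to order $\nu$ are those of $g_y\dd\omega$. Finally, $|y|\le e^{-\ep n/2}$ for $|\operatorname{Im}x|<r/2$. Cauchy's estimate gives the result with $c=\ep/2$.
\end{proof}

\begin{remark}
HyQMOM is invariant under affine changes of the velocity, so $[-2,2]$ can be replaced by any interval. The data covered in this way are dense among non-negative distributions in $L^1((1+|u|)^j\dd u\dd x)$, for every $j$.
\end{remark}

\section{Global entropy solutions}\label{s:global}

We now fix $n\ge2$. We call $\M^0$ a \emph{contact datum} if $h$ and $Q_n$ are independent of $x$. By Lemma~\ref{lem:quad}, such a datum has the global entropy solution given by $w_i(t,x)=w_i(0,x-u_it)$.

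\begin{theorem}[Global existence]\label{th:global}
Let $n\ge2$, and let $\M^0$ be a measurable map from $\T$ into a compact subset of $\Omega$. Assume one of the following:
\begin{enumerate}
\item[(a)] $h(\M^0)$ is not almost everywhere constant;
\item[(b)] $\M^0$ is smooth;
\item[(c)] $\M^0$ is piecewise constant, with finitely many jumps.
\end{enumerate}
Then there is an entropy solution on $(0,\infty)\times\T$. It is unique if $\M^0$ is a contact datum. Otherwise there are infinitely many, all satisfying the entropy inequality with equality.
\end{theorem}

We first reduce the theorem to the construction of a subsolution, and then construct one.

\subsection{From subsolutions to solutions}

For the moment vector $\Z\in\R^{2n+2}$ of a non-negative measure, let
\[
\Gamma(\Z)=\inf\Bigl\{\int(1+|u|^{2n+1})\dd\mu\ :\ \mu\ge0,\ \int\rr\dd\mu=\Z\Bigr\}.
\]
The function $\Gamma$ bounds each component of $\Z$. It is subadditive and positively homogeneous, hence convex, and therefore continuous on $\Oh$. We call a function \emph{essentially continuous} if its restriction to some set of full measure is continuous.

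\begin{definition}\label{def:sub}
A \emph{subsolution} is a triple $(\Z,h,\alpha)$ of essentially continuous functions on $(0,\infty)\times\T$, with $\Z\in\Oh$ and $h>0$, such that:
\begin{enumerate}
\item[(i)] $\Gamma(\Z)$, $h$, $h\alpha$ and $h^\theta\alpha$ are integrable on $(0,T)\times\T$ for all $T$;
\item[(ii)] $\m=\Z+\bt(h,\alpha)$ satisfies \eqref{eq:chain} with initial value $\M^0$;
\item[(iii)] $\partial_th^\theta+\partial_x(\alpha h^\theta)=0$, with initial value $h(\M^0)^\theta$.
\end{enumerate}
\end{definition}

No closure is imposed on $\m$, and $h$ and $\alpha$ are here independent unknowns. By Lemma~\ref{lem:quad}, we obtain a solution if we can replace $\Z$ by the moments of $n$ Dirac masses whose abscissas have mean $\alpha$.

Let $O=(j,j+1)\times\T$. A \emph{splitting} on $O$ is a pair $(\Y,\W)$ of the form
\[
\Y=\sum_{i=1}^nw_i\rr(u_i),\quad w_i>0,\quad u_i\text{ distinct},\quad \frac1n\sum_iu_i=\alpha,\qquad \W\in\Oh,
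\]
where $w$, $u$ and $\W$ are essentially continuous and $\Gamma(\Y)+\Gamma(\W)$ is integrable. The next lemma makes the remainder $\W$ small.

\begin{lemma}\label{lem:step}
Let $(\Y,\W)$ be a splitting and $\delta>0$. There is a splitting $(\Y',\W')$ such that $\Y'+\W'-\Y-\W$, extended by zero, satisfies \eqref{eq:chain} on $\R\times\T$. Outside a set $D$ we have $\Y'=\Y$, and
\[
|D|+\int_D\Gamma(\Y)+\int_O\Gamma(\W')\le\delta,\qquad \int_D\Gamma(\Y')\le\int_O\Gamma(\W)+\delta .
\]
\end{lemma}

\begin{proof}
By Vitali's covering theorem, it suffices to work on all sufficiently small squares centered at almost every point. On each square we use a compactly supported perturbation, and prove the estimates for averages, with $C\delta$ in place of $\delta$.

Let $\W_0$ and $\alpha_0$ be the values at the center. Take a nearly optimal measure for $\W_0$, multiply it by a number slightly less than one, and discretize it. This gives weights $c_1,\dots,c_K>0$ and distinct velocities $\lambda_k\ne\alpha_0$ such that
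\[
\W_*:=\W_0-\sum_kc_k\rr(\lambda_k)\in\Oh,\qquad \Gamma(\W_*)<\delta,\qquad
\sum_kc_k(1+|\lambda_k|^{2n+1})<\Gamma(\W_0)+\delta .
\]
Take the square so small that, on it, $\Gamma(\Y)$ is bounded, $\alpha$ stays away from the $\lambda_k$, and $\W$ is as close to $\W_0$ as required below.

We concentrate each of these $K$ beams into thin layers that move with the beam. Let $\varphi\ge0$ be smooth and $1$-periodic, with mean one, and positive exactly on an interval of length $\ep$ in each period. Let $\Phi$ be periodic with $\Phi^{(2n+1)}=\varphi-1$. Let $0\le\chi\le1$ be a smooth cutoff with average at least $1-\ep$, positive exactly on a smaller concentric open square. For large $\Lambda$, set $\varphi_k=\varphi(\Lambda(x-\lambda_kt))$ and
\[
\Psi=\chi\,\Lambda^{-2n-1}\sum_kc_k\Phi\bigl(\Lambda(x-\lambda_kt)\bigr),\qquad
P_j=(-\partial_t)^j\partial_x^{2n+1-j}\Psi .
\]
The vector $\mathbf P=(P_0,\dots,P_{2n+1})$ satisfies \eqref{eq:chain}, and
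\[
\mathbf P=\chi\sum_kc_k(\varphi_k-1)\rr(\lambda_k)+O(1/\Lambda).
\]

Let $D_k$ be the set where $\chi\varphi_k>0$ and $\varphi_l=0$ for all $l\ne k$, and let $D=\bigcup_kD_k$. Outside $D$, set $\Y'=\Y$. On $D_k$, set
\begin{equation}\label{eq:newY}
\Y'=\chi\varphi_kc_k\rr(\lambda_k)+w_*\sum_{i=2}^n\rr\Bigl(\frac{n\alpha-\lambda_k}{n-1}+\xi_i\Bigr).
\end{equation}
Here $w_*>0$ is small, and the $\xi_i$ are small distinct constants with sum zero. The $n$ abscissas in \eqref{eq:newY} have mean $\alpha$, and they are distinct because $\alpha\ne\lambda_k$. Define $\W'=\Y+\W+\mathbf P-\Y'$. Then
\[
\W'=(\W_*+\mathbf E)+\mathbf 1_D\Y+\sum_k\bigl(1-\chi+\chi\varphi_k\mathbf 1_{D_k^c}\bigr)c_k\rr(\lambda_k),
\]
where $\mathbf E=\W-\W_0+O(1/\Lambda)+O(w_*)$. If $\mathbf E$ is small enough, then $\W_*+\mathbf E\in\Oh$ and $\Gamma(\W_*+\mathbf E)<\delta$. The other terms are moments of non-negative measures, so $\W'\in\Oh$. The sets $D_k$ have boundaries of measure zero, so essential continuity is preserved.

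For $k\ne l$, the functions $x-\lambda_kt$ and $x-\lambda_lt$ are independent coordinates. As $\Lambda\to\infty$, the average of $\varphi_k\mathbf 1_{\{\varphi_l>0\}}$ therefore tends to $\ep$, and that of $\varphi_k$ tends to one. Hence the averages of $\mathbf 1_D$ and of $\chi\varphi_k\mathbf 1_{D_k^c}$ are at most $K\ep+o(1)$. The estimates follow from the subadditivity of $\Gamma$, on choosing first $\ep$ small, then $\Lambda$ large and $w_*$ small.
\end{proof}

\begin{remark}
The assumption $n\ge2$ is used in \eqref{eq:newY}. One abscissa carries the beam, and the others, with almost no weight, restore the mean $\alpha$.
\end{remark}

\begin{proposition}\label{prop:ci}
Let $(\Z,h,\alpha)$ be a subsolution and $\delta>0$. There is an entropy solution with $h_n=h$ and $\sigma_n/n=\alpha$ almost everywhere, such that $M_0<\delta$ outside a set of measure $\delta$ in each slab $(j,j+1)\times\T$. In particular, there are infinitely many entropy solutions.
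\end{proposition}

\begin{proof}
We work in one slab. Let $\Y_0=w_*\sum_{i=1}^n\rr(\alpha+\xi_i)$, with distinct constants $\xi_i$ of sum zero, and let $\W_0=\Z-\Y_0$. Take $w_*>0$ constant on each square of a suitable Vitali covering, and so small that $\Gamma(\Y_0)<\delta$, $\W_0\in\Oh$ and $\Gamma(\W_0)\le\Gamma(\Z)+1$.

Apply Lemma~\ref{lem:step} repeatedly, with tolerances $2^{-l}\delta$ for $l\ge1$, to obtain splittings $(\Y_l,\W_l)$. Then $\W_l\to0$ in $L^1$, and $\sum_l\|\Y_{l+1}-\Y_l\|_{L^1}<\infty$. The sets on which $\Y_l$ changes have total measure at most $\delta$. By the Borel--Cantelli lemma, the sequence $\Y_l$ is eventually constant at almost every point. Its limit $\Y_\infty$ therefore consists of $n$ positive weights at distinct abscissas with mean $\alpha$.

By Lemma~\ref{lem:quad}, $\Y_\infty+\bt(h,\alpha)$ is strictly realizable and satisfies the closure, with the prescribed $h$ and $\alpha$. It differs from $\m$ by an integrable solution of \eqref{eq:chain} on $\R\times\T$ that vanishes outside the slab. Doing this in every slab gives a weak solution with datum $\M^0$. The entropy equation is Definition~\ref{def:sub}(iii). Where $\Y_\infty=\Y_0$, we have $M_0<\delta$. Since $M_0>0$ almost everywhere, no single solution has this property for a sequence $\delta\to0$.
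\end{proof}

\subsection{Construction of subsolutions}

The main constraint on a subsolution is that $\int h_n(\M)^\theta\dd x$ must exceed its initial value at all later times. We achieve this by using the free flux $M_{2n+1}$ to spread $h_n$ evenly over $\T$.

\begin{lemma}\label{lem:kin}
Let $\mathcal K\subset\Omega$ be compact. There is a smooth function $F(\M,u)\ge0$, compactly supported in $u$ and bounded below by a positive constant for $|u|\le1$, whose moments up to order $2n$ are $\M$ for $\M\in\mathcal K$.

For measurable $\N:\T\to\mathcal K$, let $\m(t,x)$ be the moments of $F(\N(x-ut),u)$. Then $\m$ solves \eqref{eq:chain}, is smooth for $t>0$, and stays in a compact subset of $\Oh$ that depends only on $\mathcal K$. Moreover, $\M(t,x)\to\N(x)$ as $t\to0$, for almost every $x$.
\end{lemma}

\begin{proof}
Fix a smooth, compactly supported $b\ge0$ with $b\ge1$ on $[-1,1]$. Given $\M\in\Omega$, subtract the moments of a small multiple of $b$, represent the rest by Dirac masses, and mollify them. The small error in the moments, as well as any small change of $\M$, can be corrected by adding $b$ times a small polynomial that depends linearly on it. This defines $F$ near $\M$, and a partition of unity defines it on $\mathcal K$.

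Smoothness for $t>0$ follows from the change of variables $x'=x-ut$. The upper and lower bounds on $F$ give the compact set. Convergence holds at every Lebesgue point of $\N$.
\end{proof}

\begin{lemma}\label{lem:eq}
Let $\mathcal K\subset\Omega$ be compact and $\ep>0$. There are a compact set $\mathcal K'\subset\Omega$ and a constant $C$ with the following property. For every smooth $\N:\T\to\mathcal K$ and every $\tau\in(0,1]$, there is a smooth solution $\m$ of \eqref{eq:chain} for $t\ge0$, with $\M(0)=\N$ and $\M\in\mathcal K'$, such that
\[
\int_0^\tau\!\!\int_\T|M_{2n+1}|\le C,\qquad\text{and}\qquad
|M_{2n+1}|\le C,\quad h(\M)\ge\int_\T h(\N)\dd x-\ep\quad\text{for }t\ge\tau .
\]
\end{lemma}

\begin{proof}
We may assume $2\ep\le\min_{\mathcal K}h$. Let $g=h(\N)-\ep\ge\ep$, and let $\bar g$ be its mean. The vector $\N-g\e_{2n}$ has $h=\ep$ and lies in a fixed compact subset of $\Omega$. Let $\m'$ be the solution given by Lemma~\ref{lem:kin} for this datum.

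Choose $\iota>0$ with $\iota\max_{\mathcal K}h\le\ep$. Let $B$ be a smooth function on $[0,\infty)$ that vanishes on $[1,\infty)$ and satisfies
\[
B^{(j)}(0)=0\quad(j<2n),\qquad B^{(2n)}(0)=1,\qquad-\iota\le B^{(2n)}\le1 .
\]
To obtain it, take for $B^{(2n)}$ a narrow bump at $0$, minus a small function supported in $(\frac12,1)$ with the same moments of order less than $2n$. Let $G$ be the primitive of $g-\bar g$ with mean zero. For $0<s\le\tau$, let $\Psi=s^{2n}B(t/s)G(x)$ and
\[
\m=\m'+\bar g\,\e_{2n}+\bigl((-\partial_t)^j\partial_x^{2n+1-j}\Psi\bigr)_{0\le j\le2n+1}.
\]
This solves \eqref{eq:chain} with datum $\N$. The components of $\m-\m'$ of order less than $2n$ tend to zero uniformly as $s\to0$. The component of order $2n$ is $\bar g+B^{(2n)}(t/s)(g-\bar g)$, which is bounded and non-negative. Thus $\M$ stays in a fixed compact subset of $\Omega$ if $s$ is small. The last component of $\m-\m'$ has $L^1$ norm $\|B^{(2n+1)}\|_{L^1}\|G\|_{L^1}\le C$. For $t\ge s$ we have $\m=\m'+\bar g\e_{2n}$, and hence $h(\M)\ge\bar g$.
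\end{proof}

\begin{proposition}\label{prop:suba}
Under assumption (a) of Theorem~\ref{th:global}, there is a subsolution.
\end{proposition}

\begin{proof}
Let $\eta^0=h(\M^0)^\theta$ and $S_0=\int\eta^0\dd x$. Jensen's inequality is strict, so $S_0<(\int h(\M^0)\dd x)^\theta$. We can therefore choose $S_1$, $\ep>0$ and $\rho\in(0,1)$ with
\[
S_0<\rho^2S_1,\qquad S_1^{2n+1}+2\ep<\int h(\M^0)\dd x .
\]
Let $\m^*$ be the solution of Lemma~\ref{lem:kin} with datum $\M^0$. By dominated convergence, there are times $t_0>t_1>\cdots\to0$ such that $\int h(\M^*(t))\dd x>S_1^{2n+1}+\ep$ for $t\le t_0$, and
\begin{equation}\label{eq:tk}
\int_\T\sup_{0<t\le t_{k-1}}\bigl|h(\M^*(t,x))^\theta-\eta^0(x)\bigr|\dd x\le\tfrac12\rho^k(\rho^2S_1-S_0),\qquad k\ge1 .
\end{equation}
Let $\m^{(k)}$ equal $\m^*$ until time $t_k$, and continue it by Lemma~\ref{lem:eq}. For $k\ge1$, take $\tau\le t_{k-1}-t_k$, so that $h(\M^{(k)})^\theta\ge S_1$ for $t\ge t_{k-1}$. Set
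\[
\m=\sum_{k\ge0}(1-\rho)\rho^k\,\m^{(k)} .
\]
The bounds in Lemma~\ref{lem:eq} are uniform in $k$. Hence $\m$ is an essentially continuous solution of \eqref{eq:chain} with datum $\M^0$. The vector $\M$ stays in a compact subset of $\Omega$, and $M_{2n+1}$ is integrable up to $t=0$.

Let $k\ge1$ and $t_{k+1}<t<t_{k-1}$. The terms of index less than $k$ equal $\m^*$, and those of index at least $k+2$ have $h^\theta\ge S_1$. By concavity,
\[
h(\M)^\theta\ge\tilde\eta_k(x):=(1-\rho^k)\min_{t_{k+1}\le s\le t_{k-1}}h(\M^*(s,x))^\theta+\rho^{k+2}S_1 .
\]
Likewise, $h(\M)^\theta\ge\tilde\eta_0:=\rho^2S_1$ for $t>t_1$. By \eqref{eq:tk}, $\int\tilde\eta_k\dd x>S_0$. The functions $\eta_k=S_0\tilde\eta_k/\int\tilde\eta_k\dd x$ are continuous and lie between two fixed positive constants. They satisfy
\[
\eta_k<\tilde\eta_k,\qquad\int\eta_k\dd x=S_0,\qquad\|\eta_k-\eta^0\|_{L^1}\le C\rho^k .
\]

Take a smooth partition of unity $(\chi_k)$ on $(0,\infty)$ with $\int|\chi_k'|\le2$. Let $\chi_0$ be supported in $(t_1,\infty)$, and $\chi_k$ in $(t_{k+1},t_{k-1})$ for $k\ge1$. Define
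\[
\eta=\sum_k\chi_k(t)\eta_k(x),\qquad\psi=-\sum_k\chi_k'(t)\int_0^x(\eta_k-\eta^0)\dd x' .
\]
These functions are continuous and periodic, and $\psi$ is integrable. They satisfy $\partial_t\eta+\partial_x\psi=0$ and $\eta<h(\M)^\theta$, and $\eta(t)\to\eta^0$ in $L^1$ as $t\to0$. We claim that
\[
h=\eta^{2n+1},\qquad\alpha=\psi/\eta,\qquad\Z=\m-\bt(h,\alpha)
\]
is a subsolution. We have $\Z\in\Oh$, because $h<h_n(\M)$. It only remains to bound $\Gamma(\Z)$.

All entries of the Jacobi matrix of $\Z$ are bounded, except possibly $a_n$. By interlacing for rank-one perturbations, at most one abscissa of its Gauss quadrature lies outside a fixed interval. The contribution of that abscissa to $\int|u|^{2n+1}\dd\mu$ is at most $|Z_{2n+1}|+C$. Thus $\Gamma(\Z)\le C+|Z_{2n+1}|$, which is integrable.
\end{proof}

\begin{proposition}\label{prop:subc}
Let $\M^0$ be piecewise constant, with $h(\M^0)$ equal to a constant $h^0$. If $\M^0$ is not a contact datum, there is a subsolution.
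\end{proposition}

\begin{proof}
Let $\mu(t,x,\mathrm du)$ be the free transport of the initial quadrature $\sum_iw_i\delta_{u_i}$. Some $u_i$ is not constant, so by periodicity it has a downward jump $u_i^L>u_i^R$ at some point $x_0$. Consider the wedge $u_i^R<(x-x_0)/t<u_i^L$ for small $t$. There, $\mu$ contains the left beams of index at least $i$ and the right beams of index at most $i$. These form a fixed measure $\mu_*$ with $n+1$ atoms.

The moments of $\mu_*$ up to order $2n$ lie in $\Omega$. They are therefore also the moments of a smooth density $F_*>0$ with Gaussian decay: subtract a small Gaussian and apply Lemma~\ref{lem:kin}. Choose times $t_k\to0$ and intervals $I_k$ with $\{t_k\}\times I_k$ in the wedge. Set
\[
f=\mu+\sum_{k\ge1}2^{-k}\,\mathbf 1_{\{t>t_k\}}\,\mathbf 1_{I_k}\bigl(x-u(t-t_k)\bigr)\,\bigl(F_*(u)\dd u-\mu_*\bigr).
\]
The $k$th subtracted term is at most $2^{-k}\mu$, so $f\ge0$. For every $t>0$ and every $x$, the measure $f$ has a positive density on an open set of velocities. Hence its moment vector $\Z$ belongs to $\Oh$.

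The vector $\Z$ is a uniform limit of piecewise continuous functions, and $\Gamma(\Z)$ is bounded. It satisfies \eqref{eq:chain}, because the source at each $t_k$ has no moments up to order $2n$. Thus $(\Z,h^0,0)$ is a subsolution.
\end{proof}

\subsection{Proof of Theorem~\ref{th:global}}

Suppose first that $\M^0$ is not a contact datum. Cases (a) and (c) follow from Propositions~\ref{prop:ci}, \ref{prop:suba} and \ref{prop:subc}.

In case (b), strict hyperbolicity \cite{ZCHY} gives a smooth solution for a short time. Suppose that $h$ is independent of $x$ on a time interval $[0,\tau]$. By \eqref{eq:prim}, $\partial_x\alpha$ is then independent of $x$, so it vanishes by periodicity. Moreover, each $u_i$ solves Burgers' equation, so the power sums $p_k=\sum_iu_i^k$ satisfy
\[
\partial_tp_k/k+\partial_xp_{k+1}/(k+1)=0 .
\]
If $p_k$ is independent of $x$, so is $\partial_xp_{k+1}$, which must then vanish. By induction, all $p_k$ are independent of $x$, and $\M^0$ is a contact datum. This contradiction shows that $h(t,\cdot)$ is non-constant at arbitrarily small times $t$. We follow the smooth solution up to such a time and then apply case (a).

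Finally, let $\M^0$ be a contact datum, with constant $h^0$ and fixed polynomial $Q$. Consider any entropy solution. Since $\langle Q^2\rangle$ is a fixed linear combination of moments, $\int\langle Q^2\rangle\dd x=h^0$ for almost every $t$. Also, $h\le\langle Q^2\rangle$, with equality only if $Q_n=Q$. The entropy inequality and Jensen's inequality give
\[
(h^0)^\theta\le\int h^\theta\dd x\le\Bigl(\int h\dd x\Bigr)^\theta\le(h^0)^\theta .
\]
Hence $h=h^0$ and $Q_n=Q$ almost everywhere. The first $n$ moment equations reduce to $\partial_tw_i+u_i\partial_xw_i=0$ with constant $u_i$, and these determine the solution. \qed

\section{Example: a 1-D Riemann problem}\label{s:ex}

The numerical example in \cite{FL} starts from two Maxwellians with density $1$, variance $\frac13$ and mean velocities $\pm1$, on the two halves of $(-\frac12,\frac12)$. Extend these data periodically. Then $h=n!\,3^{-n}$ is constant, while the roots of $Q_n$ jump by $2$. Thus case (c) of Theorem~\ref{th:global} applies, and there are infinitely many global entropy solutions for every $n\ge2$.

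By Proposition~\ref{prop:weak}, any sequence of these solutions converges to the kinetic solution in the sense of distributions. On the other hand, by Proposition~\ref{prop:ci}, the solution at order $n$ can be chosen with $M_0<1/n$ outside a set of measure $1/n$ in $(0,1)\times\T$. Such a sequence does not converge in $L^1$. Thus, in the class of entropy solutions, weak convergence always holds and cannot be improved to strong convergence.

\section{Discussion and conclusions}\label{s:con}

For the data of Theorem~\ref{th:conv}, HyQMOM converges exponentially on every finite time interval, without any viscosity. The proof uses the specific form of the closure. Because $a_n$ is an average of the preceding coefficients, both the closure error and its sensitivity to each coefficient are of order $1/n$.

At fixed order $n\ge2$, global entropy solutions exist for large data, but they are rarely unique. A closure can thus be conservative, realizable, strictly hyperbolic on all of moment space and endowed with a convex entropy, and still lack weak--strong uniqueness. The classical uniqueness theorem \cite{Dafermos} requires a strictly convex entropy, which Theorem~\ref{th:entropy} rules out on $\Omega$.

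The results have the following limitations. Theorem~\ref{th:conv} requires analytic data on a fixed bounded velocity interval, so it does not cover Maxwellian tails. The solutions of Proposition~\ref{prop:ci} are integrable, but the construction does not keep them bounded or away from the boundary of moment space. They may attain rough data only weakly, and for $n=2$ they need not conserve the non-convex entropy $E_2$. We do not claim that they are limits of viscous or numerical approximations. Theorem~\ref{th:global} leaves out data with constant $h$ that are neither smooth nor piecewise constant. Finally, the existence and convergence results concern free transport only. Extending Theorem~\ref{th:conv} to Maxwellian tails and to collisions is the natural next problem.

\end{document}
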